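# Exactly when is Laurent's translation fully abstract?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent's translation from classical to intuitionistic linear logic has a type parameter R. Jaramillo, Frumin and Pérez stated that for R = 1 it is fully abstract on session-typed processes, with respect to classical contexts, and left the other values of R open. We settle all values of R, for intuitionistic as well as classical contexts. For classical processes with both mix rules, the translation always reflects observational equivalence, and preserves it exactly when R is built from 1, ⊗ and ⊸. In that case it is a bijection on equivalence classes. For every R, a type-directed wrapper makes it fully abstract. With only the nullary mix rule, full abstraction fails for every R, including the published case R = 1; an opaque R restores it.

## 1. Introduction

Session-typed processes correspond to proofs of intuitionistic linear logic, ILL [4], or of classical linear logic, CP [14]. Write CP₀ for CP with the rule Mix₀, and CP₀₂ for CP with Mix₀ and Mix₂. Given an ILL type R, Laurent's translation [9] turns a classical process P ⊢ Δ into an intuitionistic process Pᴿ of type Δᴿ ⊢ R.

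### Previous results

Laurent proved that ⊢ Δ is provable with both mix rules if and only if Δ¹ ⊢ 1 is provable in ILL. Schellinx [12] and Shulman [13] proved conservativity results for the inclusion of ILL in classical linear logic. Van den Heuvel and Pérez [6] compared the two classes of typable processes. These results do not concern observational equivalence. The fully abstract semantics of Kokke, Montesi and Peressotti [8] is for a different calculus and equivalence.

The best behavioural result I know is that of Jaramillo, Frumin and Pérez [7]. It uses Atkey's observational equivalence ≃ [2], takes R = 1, and tests both sides with classical contexts.

- Their *Full Abstraction (I)* states that P ≃ Q if and only if P¹ ≃ Q¹, in CP₀.
- Their *Full Abstraction (II)* is the corresponding statement in CP₀₂, with P¹ replaced by a "transformer" context around P that has the same denotation.

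They list the variation of R as future work. Their arguments also use the claim that equivalent processes have equal relational denotations. That claim is false (Example 9), so we do not rely on either statement.

### New results

Let ≃_I, ≃₀ and ≃₀₂ be Atkey's equivalence with contexts taken from ILL, CP₀ and CP₀₂ respectively. Call an ILL type *multiplicative* if it is built from 1, ⊗ and ⊸ alone.

**Theorem 1.** Let R be any ILL type, with any choice of the processes e, m that translate the mix rules (§5). Let K ∈ {I, 0, 02}, and let P, Q ⊢ Δ range over CP₀₂ processes.

- **(a)** If Pᴿ ≃_K Qᴿ, then P ≃₀₂ Q.
- **(b)** The converse holds for all Δ, P, Q **if and only if R is multiplicative**.
- **(c)** If R is multiplicative, every ILL or CP₀₂ process of type Δᴿ ⊢ R has the same denotation as some Pᴿ. Hence the translation is a bijection from CP₀₂ processes of type Δ modulo ≃₀₂ onto ILL processes of type Δᴿ ⊢ R modulo ≃_I.
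- **(d)** For **every** R there is an ILL context W, independent of P and Q, such that P ≃₀₂ Q if and only if W[Pᴿ] ≃_K W[Qᴿ].

Let ILL[X] be ILL with one atom X and an axiom stop: ⊢ X. Let ≃_X be its observational equivalence.

**Theorem 2.**

- **(a)** There are mix-free processes P ≃₀ Q such that Pᴿ ≄_K Qᴿ for every ILL type R and every K ∈ {I, 0, 02}. In particular, Full Abstraction (I) of [7] is false with CP₀ contexts.
- **(b)** Take R = X. For CP₀ processes, P ≃₀ Q ⇔ P^X ≃_X Q^X ⇔ P^X ≃₀ Q^X. Every ILL[X] process of type Δ^X ⊢ X has the same denotation as P^X for some CP₀ process P.

**Theorem 3.** On ILL processes, ≃_I equals ≃₀, and ≃₀₂ is strictly finer.

Thus classical contexts separate no more intuitionistic processes than intuitionistic contexts do, until Mix₂ is added. The main tool is a fully abstract semantics for Atkey's equivalence (Theorem 7).

## 2. Setting

### Classical processes

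We use the types of [7]:

A, B ::= 1 | ⊥ | A⊗B | A⅋B | A⊕B | A&B | !A | ?A,

with the usual duality A^⊥. Types of the form 1, A⊗B, A⊕B and !A are *positive*. Each type has a set of *points*, with ⟦A^⊥⟧ = ⟦A⟧ and

- ⟦1⟧ = {∗},
- ⟦A⊗B⟧ = ⟦A⟧×⟦B⟧,
- ⟦A₁⊕A₂⟧ = {(i,a) : a ∈ ⟦Aᵢ⟧},
- ⟦!A⟧ = 𝓜(⟦A⟧), the set of finite multisets of points of A.

A point of a sequent is a tuple of points of its types. A process is always taken with its typing derivation. The table gives the rules and the clauses that generate the denotation ⟦P⟧.

| Process or rule | Premises | Conclusion | Points |
|---|---|---|---|
| [x↔y] | none | A, A^⊥ | (a,a) |
| x[] | none | 1 | ∗ |
| x().P | Γ | Γ, ⊥ | γ gives (γ,∗) |
| x[y].(P ∥ Q) | Γ,A and Δ,B | Γ, Δ, A⊗B | (γ,a), (δ,b) give (γ,δ,(a,b)) |
| x(y).P | Γ,A,B | Γ, A⅋B | (γ,a,b) gives (γ,(a,b)) |
| x[i].P | Γ,Aᵢ | Γ, A₁⊕A₂ | (γ,a) gives (γ,(i,a)) |
| x.case(P₁,P₂) | Γ,A₁ and Γ,A₂ | Γ, A₁&A₂ | (γ,a) in premise i gives (γ,(i,a)) |
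| !x(y).P (promotion) | ?Γ,A | ?Γ, !A | k ≥ 0 points (γⱼ,aⱼ) give (Σγⱼ,[a₁,…,aₖ]) |
| ?x[y].P (dereliction) | Γ,A | Γ, ?A | (γ,a) gives (γ,[a]) |
| weakening | Γ | Γ, ?A | γ gives (γ,[ ]) |
| contraction | Γ,?A,?A | Γ, ?A | (γ,α,β) gives (γ,α+β) |
| (νx)(P ∥ Q) (cut) | Γ,A and Δ,A^⊥ | Γ, Δ | (γ,a), (δ,a) give (γ,δ) |
| 0 (Mix₀) | none | empty | () |
| P ∥ Q (Mix₂) | Γ and Δ | Γ, Δ | γ, δ give (γ,δ) |

An *experiment* (cf. [5]) is a finite tree of applications of these clauses witnessing that a point lies in ⟦P⟧. The points occurring in it are its *labels*.

Throughout, S ∈ {0, 02}, and an S-process is a process of CP_S. We use one standard fact ([5]; see also [2, §5]).

**Cut elimination.** Every S-process has the same denotation as a cut-free S-process of the same type.

### Observations

A *configuration* is a derivation in which some outermost cuts are marked as observed. It is *closed* if its conclusion is empty. The *observations* of a closed configuration are the tuples of points that its experiments assign to the observed cuts. Atkey's adequacy theorem says that these are exactly its operational observations ([2] for CP₀; the extension to CP₀₂ is noted in [7]). We work with this description.

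We write P ≃_S Q if C[P] and C[Q] have the same observations for every closed CP_S configuration C[−] with a process hole. The hole may lie under prefixes.

### Intuitionistic processes

As in [7], ILL types are

I, J ::= 1 | I⊗J | I⊸J | I⊕J | I&J | !I.

An ILL process is a derivation in the usual sequent calculus. Reading I⊸J as I^⊥⅋J, and Γ ⊢ J as ⊢ Γ^⊥, J, makes it a mix-free CP process. For ILL[X], also read X as ⊥ and stop as z().0; this gives CP₀ processes.

The equivalence ≃_I uses the configurations built from ILL rules with conclusion ⊢ z:1, closed off by a cut against z().0. The equivalence ≃_X uses those built from ILL[X] rules with conclusion ⊢ z:X, closed off by a cut against z[]. Therefore

equal denotations ⇒ ≃₀₂ ⇒ ≃₀ ⇒ ≃_I and ≃_X, where defined. (1)

Each equivalence is preserved by the process contexts of its own calculus.

A *provider* of A is a process ⊢ A with no other channel. A *consumer* of J is an ILL process c of type J ⊢ 1; in ILL[X] it has type J ⊢ X. We regard ⟦c⟧ as a subset of ⟦J⟧. Closing c off as above gives a CP₀ provider of J^⊥ with this denotation.

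Let M ≃_I N have type I₁,…,Iₙ ⊢ J. Cut them against ILL providers Vᵢ of Iᵢ and a consumer c of J, and observe these cuts. This shows that

⟦M⟧ and ⟦N⟧ agree on ⟦V₁⟧ × … × ⟦Vₙ⟧ × ⟦c⟧. (2)

The same holds for ≃_X, with ILL[X] providers and consumers.

We write intuitionistic derivations as linear λ-terms. The term M;N cuts M:1 against the left rule for 1 and continues as N. The term !M is promotion, der x is dereliction, and c(M) is the cut of M against c.

## 3. A fully abstract semantics

**Lemma 4 (providers).** The denotation of an S-provider of 1, A₁⊗A₂, A₁⊕A₂ or !A₁ has respectively the form

{∗}, ⟦T₁⟧×⟦T₂⟧, {i}×⟦Tᵢ⟧, 𝓜(⟦T₁⟧),

where Tᵢ is an S-provider of Aᵢ.

*Proof.* Take a cut-free derivation. Its last rule either introduces the main connective or is Mix₂ with an empty sequent as one premise. A cut-free derivation of the empty sequent uses only mix rules and denotes {()}, so that premise can be dropped. ∎

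**Lemma 5 (unique interaction).** Let P ⊢ A₁,…,Aₙ and providers Tᵢ ⊢ Aᵢ^⊥ be in CP₀₂. Then ⟦P⟧ ∩ ∏⟦Tᵢ⟧ has exactly one element.

*Proof.* Let L(A) be obtained from A by replacing 1, ⊗, &, ! with ⊥, ⅋, ⊕, ? respectively. Then L(A^⊥) = L(A) and ⟦L(A)⟧ = ⟦A⟧.

There is a "logging forwarder" of type A^⊥, A, L(A) with denotation {(a,a,a) : a ∈ ⟦A⟧}. We build it by induction on A, and by symmetry may assume that A is positive.

- For 1, apply the ⊥ rule twice to ⊢ 1.
- For A₁⊗A₂, combine the two smaller forwarders by the ⊗ rule, then apply ⅋ twice.
- For A₁⊕A₂, select i on both Aᵢ and L(Aᵢ) in the i-th forwarder, then combine the two results by &.
- For !B, apply dereliction to B^⊥ and L(B), then promote B.

Connect P to each Tᵢ through a logging forwarder. The result has type L(A₁),…,L(Aₙ) and denotes ⟦P⟧ ∩ ∏⟦Tᵢ⟧.

A cut-free derivation of this sequent contains only formulas built from ⊥, ⅋, ⊕ and ?. No two such formulas are dual, so it contains no axiom [x↔y]. It also contains no & rule and no promotion. Each remaining rule produces a singleton from singletons. ∎

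Every type has a CP₀₂ provider, by induction, using Mix₀ for ⊥ and Mix₂ for ⅋. So Lemma 5 also shows that **every denotation is nonempty**.

Let D_S(A) be the union of the denotations of all S-providers of A. A point (a₁,…,aₙ) of A₁,…,Aₙ is **S-testable** if aᵢ ∈ D_S(Aᵢ^⊥) for every i. Cutting against providers gives the following.

(†) If P ⊢ Γ,A is an S-process, (γ,a) ∈ ⟦P⟧, and γ is S-testable, then a ∈ D_S(A).

**Lemma 6 (propagation).** If the conclusion label of an experiment of an S-process is S-testable, then all its labels are.

*Proof.* We omit the subscript S. Consider the statement

(H_A) Every element of a multiset in D(!A) ∩ D(?A^⊥) lies in D(A^⊥).

*Step 1. Testability passes from the conclusion of a rule to its premises, provided that H_A holds when the rule is a promotion introducing !A.*

- For ⊥, weakening and Mix₂, the premise labels are subtuples of the conclusion label.
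- For ⅋, &, dereliction and contraction, apply Lemma 4 to the dual of the principal type, which is positive. In particular, each D(!B) is closed under taking submultisets.
- For cut, (†) applied to both premises gives a ∈ D(A) ∩ D(A^⊥).
- For ⊕, apply (†) to the point ((i,a),a) of the process ⊢ A₁⊕A₂, Aᵢ^⊥ obtained from an axiom. This gives a ∈ D(Aᵢ^⊥).
- For ⊗, (†) applied to the second premise gives b ∈ D(B). Now apply (†) to the point ((a,b),b,a) of the process ⊢ A⊗B, B^⊥, A^⊥ obtained from two axioms. This gives a ∈ D(A^⊥). Symmetrically, b ∈ D(B^⊥).
- For promotion, each γⱼ is testable by closure under submultisets. The multiset [a₁,…,aₖ] lies in D(?A^⊥) by assumption and in D(!A) by (†). So H_A gives aⱼ ∈ D(A^⊥).

*Step 2. H_A holds, by induction on the size of A.*

Let μ ∈ D(!A) ∩ D(?A^⊥) and let a be an element of μ. Take a cut-free provider T of ?A^⊥ and an experiment of T with conclusion label μ. This label is testable because μ ∈ D(!A). Every promotion in T introduces a subformula !B of A^⊥, so B is smaller than A. By the induction hypothesis and Step 1, all labels of the experiment are testable.

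Trace the occurrence of a upwards through the ancestors of ?A^⊥. It cannot originate in a weakening, which contributes the empty multiset. It cannot originate in an axiom, since !A is not a subformula of ?A^⊥. So it originates in a dereliction whose premise ⊢ Σ, A^⊥ has a label (σ,a) with σ testable. By (†), a ∈ D(A^⊥). ∎

The next theorem is a context lemma in the spirit of Milner [11].

**Theorem 7.** For S-processes P, Q ⊢ Δ, we have P ≃_S Q if and only if ⟦P⟧ and ⟦Q⟧ contain the same S-testable points.

*Proof.* Cut P against providers Tᵢ and observe these cuts. The set of observations is ⟦P⟧ ∩ ∏⟦Tᵢ⟧. This proves "only if".

Conversely, take an experiment of a closed configuration C[P]. Its conclusion label is the empty tuple, which is testable. By Lemma 6, each label at the hole is a testable point of ⟦P⟧, and hence lies in ⟦Q⟧. Replace each sub-experiment of P by an experiment of Q with the same conclusion label. The result is an experiment of C[Q] with the same observation. The other inclusion is symmetric. ∎

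**Corollary 8.** If P, Q ⊢ Δ and ⟦P⟧ ⊆ ⟦Q⟧, then P ≃₀₂ Q.

*Proof.* By Lemma 5, both denotations meet each product ∏⟦Tᵢ⟧ in a singleton. By the inclusion, these singletons coincide. Apply Theorem 7. ∎

Let 𝔹 = 1⊕1. Call its two points 1 and 2, with providers b₁ and b₂. Case analysis defines two ILL processes eq and const of type 𝔹,𝔹 ⊢ 𝔹. The first returns 1 if its arguments are equal and 2 otherwise. The second consumes its arguments and returns 1.

**Example 9.** Consider eq(der f, der f) and const(der f, der f), of type f:!𝔹 ⊢ 𝔹. Their denotations differ, but only at points whose first component is [1,2]. By Lemma 4, a provider of !𝔹 denotes 𝓜({1}) or 𝓜({2}), so those points are not testable. The two processes are therefore ≃₀₂-equivalent with different denotations. This is an instance of the familiar non-uniformity of the relational model [3].

## 4. Proof of Theorem 3

The next lemma adapts the standard counting argument for conservativity [12] to Mix₀.

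**Lemma 10.** Let J and the types in Γ be ILL types. A cut-free CP₀ derivation of ⊢ Γ^⊥, J is an ILL derivation of Γ ⊢ J. A cut-free CP₀ derivation T of ⊢ Γ^⊥ yields an ILL derivation of Γ ⊢ 1 with denotation ⟦T⟧×{∗}.

*Proof.* Call ILL types *outputs* and their duals *inputs*. The two classes are disjoint, since the rightmost unit of an output is 1 and that of an input is ⊥. Their union is closed under subformulas.

Count the outputs in each sequent of the derivation.

- An axiom and the rule for 1 have one output. Mix₀ has none.
- The unary rules and & preserve the count.
- A ⊗ rule whose premises have n₁ and n₂ outputs has n₁+n₂−1 outputs in its conclusion.

By induction, every sequent has at most one output. Hence, if a conclusion has one output, so does each of its premises. Each rule is then the corresponding left or right rule of ILL. This proves the first claim.

If the conclusion has no output, the last rule is Mix₀ or has an input as principal formula. Its premises have no output, except for the first premise of a ⊗ rule, to which the first claim applies. Add the output 1 to every sequent without an output, and replace Mix₀ by the rule for 1. Every other modified rule becomes a left rule of ILL. The denotation gains only a coordinate ∗. ∎

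**The equivalences ≃_I and ≃₀ coincide.** One direction is (1). Suppose M ≃_I N. By cut elimination and Lemma 10, every 0-testable point lies in a product of the form appearing in (2). So ⟦M⟧ and ⟦N⟧ have the same 0-testable points, and Theorem 7 gives M ≃₀ N.

**The equivalence ≃₀₂ is strictly finer.** Put

F = ((𝔹⊸1)⊸1) ⊸ 𝔹.

Identify ⟦F⟧ with the set of pairs (i,j), where i is the inner Boolean and j is the result. Let hᵢ = λk. k bᵢ. Define two ILL processes of type f:!F ⊢ 𝔹:

M₀ = eq((der f) h₁, (der f) h₂),

N₀ = const((der f) h₁, (der f) h₂).

Their denotations consist of the points ([(1,j),(2,j′)], eq(j,j′)) and ([(1,j),(2,j′)], 1) respectively. They differ only where j ≠ j′.

By Lemmas 4 and 10, all elements of a multiset in D₀(!F) lie in ⟦V⟧ for a single cut-free ILL provider V of F. This provider ends with the right rule for ⊸, applied to (𝔹⊸1)⊸1 ⊢ 𝔹. Follow the right-hand 𝔹 upwards. We meet at most one left rule for ⊸ and one left rule for 1, and then a right rule for ⊕. So all points of V have the same result j. Thus no point with j ≠ j′ is 0-testable, and M₀ ≃₀ N₀.

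With Mix₂, however, z:F has the provider

z(h). h[k].( k(b).([b↔z] ∥ k[]) ∥ h().0 ),

whose denotation is {(1,1),(2,2)}. Promoting it shows that ([(1,1),(2,2)], 2) is 02-testable. This point lies in ⟦M₀⟧ but not in ⟦N₀⟧. Hence

M₀ ≃₀ N₀ and M₀ ≄₀₂ N₀. (3)

This proves Theorem 3. ∎

## 5. The translation

We first check that the data needed to translate the mix rules always exist. Call a point of an ILL type *live* if it belongs both to an ILL provider and to a consumer of that type.

**Lemma 11.** The point ∗ of 1 is live. If a and b are live in I and J, then:

- (a,b) is live in I⊗J and in I⊸J;
- (1,a) and (2,b) are live in I⊕J and in I&J;
- [ ] and [a] are live in !I.

Consequently every ILL type has a live point, and every non-multiplicative type has at least two.

*Proof.* For 1, use ∗ and the identity. Let V, c witness that a is live, and let V′, c′ witness that b is live. The required witnesses are as follows.

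| Type | Provider | Consumer of z |
|---|---|---|
| I⊗J | V⊗V′ | let x⊗y = z in (c(x); c′(y)) |
| I⊸J | λx.(c(x); V′) | c′(z V) |
| I⊕J | in₁ V or in₂ V′ | case z of in₁ x ⇒ c(x), in₂ y ⇒ c′(y) |
| I&J | ⟨V,V′⟩ | c(fst z) or c′(snd z) |
| !I | !V | ∗ with z weakened, or c(der z) |

The final assertion follows by induction on the type. ∎

From now on we are in one of two situations.

- **S = 02 and R is an ILL type.** Fix arbitrary ILL processes e of type ⊢ R and m of type R,R ⊢ R. These exist by Lemma 11; for example, m(x,y) = c(x);y for a consumer c.
- **S = 0 and R = X.** Take e = stop. No m is needed.

The *target calculus* is ILL in the first situation and ILL[X] in the second.

Write ¬I for I⊸R. Laurent's translation of types is:

| A | Aᴿ | A | Aᴿ |
|---|---|---|---|
| ⊥ | 1 | 1 | ¬1 |
| B⅋C | Bᴿ⊗Cᴿ | B⊗C | ¬(¬Bᴿ⊗¬Cᴿ) |
| B&C | Bᴿ⊕Cᴿ | B⊕C | ¬(¬Bᴿ⊕¬Cᴿ) |
| ?B | !¬¬Bᴿ | !B | ¬!¬Bᴿ |

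An S-process P ⊢ Δ is translated to Pᴿ of type Δᴿ ⊢ R. For the logical rules we use the clauses of [7], written as terms:

| Process | Translation |
|---|---|
| x[] | x ∗ |
| x().P | x; Pᴿ |
| x[y].(P ∥ Q) | x ((λy.Pᴿ) ⊗ (λx.Qᴿ)) |
| x(y).P | let y⊗x = x in Pᴿ |
| x[i].P | x (inᵢ λx.Pᴿ) |
| x.case(P₁,P₂) | case x of inᵢ x ⇒ Pᵢᴿ |
| !x(y).P | x !(λy.Pᴿ) |
| ?x[y].P | (der x) (λy.Pᴿ) |
| (νx)(P ∥ Q), with x:A in P | s_A(λx.Pᴿ, λx.Qᴿ) |
| 0 | e |
| P ∥ Q | m(Pᴿ, Qᴿ) |

Weakening and contraction are translated by the same rules. Forwarders are first η-expanded, which removes them without changing the denotation.

The synchronizer s_A has type p:¬Aᴿ, q:¬(A^⊥)ᴿ ⊢ R. For positive types it is defined by

- s_1(p,q) = p q,
- s_{A⊗B}(p,q) = p (λ(k⊗l). s_A(k, λa. s_B(l, λb. q (a⊗b)))),
- s_{A₁⊕A₂}(p,q) = p (λt. case t of inᵢ k ⇒ s_{Aᵢ}(k, λa. q (inᵢ a))),
- s_{!A}(p,q) = p (λt. q !(λl. s_A(der t, l))).

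For their duals, put s_{A^⊥}(q,p) = s_A(p,q).

### Erasing the responses

All translated types are instances G_R of the *schemes*

G ::= 1 | G⊗G | G⊕G | !G | ¬G.

Define a set ⌊G⌋ by the clauses for ⟦−⟧, except that ⌊¬G⌋ = ⌊G⌋. Define the *erasure* ε: ⟦G_R⟧ → ⌊G⌋ by ε(a,r) = ε(a) at ¬G, and componentwise elsewhere. By induction, ⌊Aᴿ⌋ = ⟦A⟧. On points of Δᴿ ⊢ R, erasure also drops the last coordinate, and so gives points of Δ. If ⟦R⟧ is a singleton, ε is a bijection.

Call a derivation *schematic* if it treats R as an atom, with e and m as additional axioms. For such a derivation M, define ⌊M⌋ as follows: compute the denotation with R interpreted by a singleton and e, m by the full relations, then drop the R-coordinates.

Every clause in the table of §2 commutes with collapsing ⟦R⟧ to a point. Applying this collapse to all labels of an experiment gives

ε⟦M⟧ ⊆ ⌊M⌋, with equality if ⟦R⟧ is a singleton. (4)

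For the equality, ⟦e⟧ and ⟦m⟧ are nonempty, so they are full when ⟦R⟧ is a singleton.

**Lemma 12.** We have ⌊Pᴿ⌋ = ⟦P⟧. Hence ε⟦Pᴿ⟧ ⊆ ⟦P⟧, with equality if ⟦R⟧ is a singleton.

*Proof.* Under ⌊−⌋, an abstraction λx.M with M:R simply turns the x-coordinate of M into the result coordinate. An application x V with x:¬G turns the result coordinate of V into the x-coordinate. So, for each logical or structural rule, the translation produces exactly that rule's clause in the table of §2. The same holds for the mix rules.

For cut, it suffices to show that ⌊s_A⌋ is the diagonal of ⟦A⟧. We use induction on A.

- For 1 this is immediate.
- For A⊗B, the inner synchronizers force k = a and l = b, while p has point (k,l) and q has point (a,b).
- For A₁⊕A₂, they force k = a, while p has point (i,k) and q has point (i,a).
- For !A, the term λl. s_A(der t, l) gives the pairs ([a],a). Its promotion gives exactly the pairs (α,α).

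The second assertion follows from (4). ∎

For R = 1, Lemma 12 is the denotational theorem of [7], whose map on points is ε⁻¹. Our P¹ therefore has the denotation stated there. Apart from their being schematic, we use only that synchronizers and translated forwarders erase to diagonals, so their particular syntax is immaterial.

**Lemma 13 (translating tests).** For every S-provider T of A^⊥ there is a provider V of Aᴿ in the target calculus with ε⟦V⟧ ⊆ ⟦T⟧.

*Proof.* By (4), it suffices to build a schematic V with ⌊V⌋ = ⟦T⟧. We use induction on A.

If A is positive, then Aᴿ has the form ¬G_R. Let y be the channel of T, and put

V = λv. s_A(λx. x v, λy.Tᴿ).

Then ⌊V⌋ = ⟦T⟧, by Lemma 12 and because ⌊s_A⌋ is the diagonal.

Otherwise A^⊥ is positive. Decompose ⟦T⟧ by Lemma 4, and let Vᵢ correspond to Tᵢ by induction. For A = ⊥, A₁⅋A₂, A₁&A₂ and ?A₁, take respectively

∗, V₁⊗V₂, inᵢ Vᵢ, !(λk. k V₁). ∎

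## 6. Proofs of Theorems 1 and 2

### 6.1 Reflection, for every R

Suppose that Pᴿ and Qᴿ are equivalent in the target calculus. We show that P ≃_S Q.

Let γ ∈ ⟦P⟧ be S-testable, say γ ∈ ∏⟦Tᵢ⟧. Choose Vᵢ for Tᵢ by Lemma 13. Choose a consumer c of R, using Lemma 11, or the identity if R = X. By Lemma 5 there is a point

γ′ ∈ ⟦Pᴿ⟧ ∩ (∏⟦Vᵢ⟧ × ⟦c⟧).

By Lemmas 12 and 13, εγ′ lies in ⟦P⟧ ∩ ∏⟦Tᵢ⟧. By Lemma 5 this set is {γ}, so εγ′ = γ. By (2), γ′ ∈ ⟦Qᴿ⟧. Lemma 12 now gives γ ∈ ⟦Q⟧.

By symmetry and Theorem 7, P ≃_S Q. Together with (1), this proves **Theorem 1(a)** and the reflection statements of **Theorem 2(b)**.

Now apply Theorem 1(a) to M₀ and N₀ from (3), regarded as mix-free CP processes. They are ≃₀-equivalent but not ≃₀₂-equivalent, so their translations are not ≃_K-equivalent. This proves **Theorem 2(a)**.

### 6.2 Preservation and surjectivity

Assume that S = 02 and R is multiplicative, or that S = 0 and R = X. In both cases ⟦R⟧ is a singleton, and there are S-processes

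E ⊢ R^⊥ and E′ ⊢ 1, R.

In the first case this is because every type has a provider and Mix₂ is available. In the second, R is read as ⊥, so E is the rule for 1 and E′ is an axiom. Both denotations are nonempty, and therefore full.

For a bijection f: ⟦A⟧ → ⟦B⟧, write A ≅ B *along f* if there are S-processes of types A^⊥,B and A,B^⊥ that both denote the graph of f. This relation is reflexive, transitive by cut, and preserved by duality. It is also preserved by ⊗, ⊕ and !, with f acting componentwise: use the one-step η-expansion of the axiom, with the given processes in place of the smaller axioms.

Moreover, J⊸R ≅ J^⊥ along (a,r) ↦ a. The two processes are built as follows.

- Apply ⊗ to an axiom and E. This gives ⊢ J⊗R^⊥, J^⊥.
- Apply the ⊥ rule to an axiom, cut with E′, and apply ⅋. This gives ⊢ J^⊥⅋R, J.

It follows by induction on A that

Aᴿ ≅ A^⊥ along ε. (5)

Indeed, the induction hypothesis gives ¬Bᴿ ≅ B for each immediate subformula B of A. Substituting in the table of types then gives (5) in each of the eight cases. One direction of (5) plays the role of the transformers of [7]; we need both directions.

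*Preservation.* Suppose P ≃_S Q, and let γ′ be an S-testable point of Δᴿ ⊢ R. Its i-th component lies in D_S(Aᵢᴿ). Cutting with (5) shows that the erasure of this component lies in D_S(Aᵢ^⊥). So εγ′ is S-testable. By Lemma 12, bijectivity of ε, and Theorem 7,

γ′ ∈ ⟦Pᴿ⟧ ⇔ εγ′ ∈ ⟦P⟧ ⇔ εγ′ ∈ ⟦Q⟧ ⇔ γ′ ∈ ⟦Qᴿ⟧.

Theorem 7 gives Pᴿ ≃_S Qᴿ, and (1) gives the coarser equivalences.

*Surjectivity.* Let M be any S-process of type Δᴿ ⊢ R; this includes all processes of the target calculus. Cut M against E and against the processes ⊢ Aᵢᴿ, Aᵢ given by (5). The result is an S-process P ⊢ Δ with ⟦P⟧ = ε⟦M⟧. Lemma 12 and injectivity of ε give ⟦Pᴿ⟧ = ⟦M⟧.

This proves the "if" part of **Theorem 1(b)**, **Theorem 1(c)**, and the rest of **Theorem 2(b)**.

### 6.3 Failure for every other R

Consider the following processes of type x:⊥⊕⊥, y:1⊕1:

P = x[1].y[1].x().y[] and Q = y[1].x[1].x().y[].

They have the same denotation, so P ≃₀₂ Q. Their translations involve no synchronizer and neither e nor m:

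Pᴿ = x (in₁ λu. y (in₁ λv. (u; v ∗))),

Qᴿ = y (in₁ λv. x (in₁ λu. (u; v ∗))).

Let R be non-multiplicative. By Lemma 11 it has live points a ≠ b. Put

ξ = ((1,(∗,a)), b) and η = ((1,((∗,a),a)), a).

By Lemma 11 again, ξ is live in (⊥⊕⊥)ᴿ and η is live in (1⊕1)ᴿ. So (ξ,η,b) lies in a product of the form appearing in (2).

This point belongs to ⟦Pᴿ⟧. To see this, give v the point (∗,a). The call to y, at point η, then returns a, and the call to x, at point ξ, returns b.

It does not belong to ⟦Qᴿ⟧. Since Qᴿ is an application of y, its result is always the last coordinate of the point of y. For η that coordinate is a, not b.

By (2), Pᴿ ≄_I Qᴿ. By (1), they are inequivalent for every K. This completes **Theorem 1(b)**.

### 6.4 A fully abstract wrapper for every R

Let R be any ILL type, and fix a consumer c of R. For each scheme G, define ILL processes

d_G of type G_R ⊢ G_1 and u_G of type G_1 ⊢ G_R,

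where G_1 is the instance of G at parameter 1. They are identities at 1 and act componentwise at ⊗, ⊕ and !. At negations,

d_{¬G}(k) = λv. c(k u_G(v)),

u_{¬G}(k) = λv. (k d_G(v); e).

By induction on G, the two coordinates of any point of d_G or u_G have the same erasure.

For M of type Δᴿ ⊢ R and N of type Δ¹ ⊢ 1, define

Down[M] = c(M[u(xᵢ)/xᵢ]), of type Δ¹ ⊢ 1,

Up[N] = N[d(xᵢ)/xᵢ]; e, of type Δᴿ ⊢ R.

The substitutions stand for cuts on all channels xᵢ of Δ, so Down and Up are ILL contexts. Since d and u preserve erasures,

ε⟦Down[M]⟧ ⊆ ε⟦M⟧ and ε⟦Up[N]⟧ ⊆ ε⟦N⟧.

Erasure is bijective at parameter 1. Together with Lemma 12, this gives

⟦Down[Pᴿ]⟧ ⊆ ⟦P¹⟧ and ⟦Down[Up[N]]⟧ ⊆ ⟦N⟧.

Corollary 8 turns these inclusions into equivalences:

Down[Pᴿ] ≃₀₂ P¹ and Down[Up[N]] ≃₀₂ N. (6)

Put W[−] = Up[Down[−]]. Then

W[Pᴿ] ≃_K W[Qᴿ] ⇔ Up[P¹] ≃_K Up[Q¹] ⇔ P¹ ≃_K Q¹ ⇔ P ≃₀₂ Q.

The first step uses the first half of (6). The second uses closure of ≃_K under the contexts Up and Down, together with the second half of (6). The third is Theorem 1(a,b) for R = 1. This proves **Theorem 1(d)**. ∎

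## 7. Remarks

**Observing only the offered channel.** Equivalences for intuitionistic processes often observe only the right-hand channel. The process λx₁…λxₙ.Pᴿ has no other channel, and applying it to variables recovers the denotation of Pᴿ. So the full abstraction statements also hold for this curried form, in which all the behaviour of P is offered on the right.

**Sources of ideas.** The link between R = 1 and the mix rules is Laurent's [9], at the level of provability. Abstract answer types are a known route to fully abstract continuation-passing translations [1]. The maps of §6.4 are type-directed retractions in the style of Meyer and Wand [10].

**Scope.** As in [7], the calculi have no quantifiers or additive units. Theorems 2(a) and 3 concern Laurent's translation and the standard inclusion of ILL in CP. They do not rule out unrelated encodings.
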